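# Theta operators with arbitrary index: commutation relations and sharp Schur positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romero proved a commutation relation between $\Theta_{e_k}$ and $D_1$. D'Adderio, Interdonato, Iraci and Pagaria extended it from $D_1$ to the Neguţ operators. We give a closed formula in which $e_k$ is replaced by an arbitrary symmetric function. For a Schur function, Romero's identity becomes a sum, without signs, over standard Young tableaux. We deduce that $\Theta_{s_\lambda}\nabla e_n$ is Schur positive in $q$ and $t$ whenever $\lambda$ has at most two columns. This bound is sharp: for every $n\ge 1$, positivity fails for $\lambda=(3,3,3,2)$.

## 1. Introduction

### Notation

Let $\Lambda$ be the ring of symmetric functions over $\mathbb K=\mathbb Q(q,t)$. Put $M=(1-q)(1-t)$ and $f^*=f[X/M]$. A symmetric function used as an operator acts by multiplication. The cell $(i,j)$ of a partition, with $i,j\ge0$, has weight $\chi=q^it^j$. The operators $\Delta_k$, $\nabla$, $\Pi$ act on the modified Macdonald polynomial $\widetilde H_\mu$ with respective eigenvalues
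$$\sum_{\square\in\mu}\chi_\square^k,\qquad \prod_{\square\in\mu}\chi_\square,\qquad \prod_{\square\in\mu,\ \square\neq(0,0)}(1-\chi_\square).$$
The Theta operator of [DIV] is $\Theta_f=\Pi f^*\Pi^{-1}$ in positive degree. As usual, $\Theta_f1$ is the constant term of $f$.

Let $E(z)=\sum_n e_nz^n$. Let $\tau_z$ be the ring homomorphism $p_n\mapsto p_n+(-z)^{-n}(1-q^n)(1-t^n)$, and set
$$D(z)=\sum_{k\in\mathbb Z}D_kz^k=E(z)\tau_z .$$
Our $D_k$ is $(-1)^k$ times the operator of [GHT, Ro], so that $D_k1=e_k$. For $\gamma\in\mathbb Z^l$, the Neguţ operator [Ne, BHMPS] is
$$D_\gamma=\sum_{r\in\mathbb N^{l-1}}(qt)^{|r|}D_{\gamma_1+r_1}D_{\gamma_2-r_1+r_2}\cdots D_{\gamma_l-r_{l-1}} .$$
*Schur positive* means that all Schur coefficients lie in $\mathbb N[q,t]$.

### Previous results

Romero [Ro] proved Conjecture 10.3 of [DIV], which in our signs reads
$$\Theta_{e_k}D_1=\sum_{i=0}^kD_{i+1}\Theta_{e_{k-i}}. \tag{1}$$
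D'Adderio and Romero [DR] found relations with skewing operators, and Romero and Wen [RW] proved a wreath analogue of (1).

The strongest extension of (1) on $\Lambda$ that I know is due to D'Adderio, Interdonato, Iraci and Pagaria [DIIP]. They realize conjugation by $\sum_k u^k\Theta_{e_k}$ as a substitution in the Dyck path algebra, and so commute $\Theta_{e_k}$ past the operators $D_\gamma$. Iterating their rule handles $\Theta_{e_\lambda}$. For $\Theta_{s_\lambda}$ it gives an alternating Jacobi–Trudi sum of such iterates.

The following positivity results are known.

- $\Theta_{e_k}\nabla e_n$ is Schur positive, by the Delta theorem [DM, BHMPS].
- Bai, Gu, Lin, Qiu and Zhang [BGLQZ] proved the monomial formula for $\Theta_{e_k}\Theta_{e_m}\nabla e_n$ conjectured in [II].
- At $t=1$, Iraci and Romero [IR] and Haglund and Tewari [HT] obtained positive expansions involving any number of Theta operators.

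### New results

An entry $i$ of a standard tableau $T$ is a descent if $i+1$ lies in a later row. Let $\alpha(T)$ be the descent composition of $T$. For a composition $\alpha$ put $\alpha^+=(\alpha_1+1,\alpha_2,\dots)$, with $\varnothing^+=(1)$.

**Theorem A.** *For every partition $\lambda$,*
$$\Theta_{s_{\lambda'}}D_1=\sum_{\mu\subseteq\lambda}\ \sum_{T\in \mathrm{SYT}(\lambda/\mu)}D_{\alpha(T)^+}\,\Theta_{s_{\mu'}} .$$

The case $\lambda=(k)$ is (1). Another example is
$$[\Theta_{s_{21}},D_1]=D_2(\Theta_{s_2}+\Theta_{s_{11}})+(D_3+D_{(2,1)})\Theta_{s_1}+D_{(3,1)}+D_{(2,2)} .$$

To state the general relation, let $\mathcal A=\mathbb K\langle x^{\pm1},y\rangle$ be the free algebra on an invertible $x$ and on $y$. For $\gamma\in\mathbb Z^l$ write $w_\gamma=x^{\gamma_1}y\cdots x^{\gamma_l}y$. The words $w_\gamma x^m$, with $l\geq 0$ and $m\in\mathbb Z$, form a basis of $\mathcal A$. We call $m$ the *final exponent*. Define a linear map $N:\mathcal A\to\operatorname{End}\Lambda$ by $N(x^m)=e_m$ and
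$$N(w_\gamma x^m)=\sum_{r\in\mathbb N^{l}}(qt)^{|r|}D_{\gamma_1+r_1}D_{\gamma_2-r_1+r_2}\cdots D_{\gamma_l-r_{l-1}+r_l}\,e_{m-r_l}, \tag{2}$$
where $e_m=0$ for $m<0$. In particular $N(w_\gamma)=D_\gamma$.

We also allow any polynomial $\psi(y)=\sum_i\psi_iy^i$ in place of the factor $1-y$ that defines $\Pi$. If $f^*\widetilde H_\nu=\sum_{\mu\supseteq\nu}d_{\mu\nu}\widetilde H_\mu$, set
$$\Theta^\psi_f\widetilde H_\nu=\sum_{\mu\supseteq\nu}d_{\mu\nu}\prod_{\square\in\mu/\nu}\psi(\chi_\square)\,\widetilde H_\mu .$$
Then $\psi=1-y$ gives $\Theta_f$, $\psi=1-vy$ gives the deformation used in [Ro], and $\psi=y$ gives $\nabla f^*\nabla^{-1}$.

For an auxiliary alphabet $Z$ put
$$\Theta^\psi[Z]=\sum_\lambda s_\lambda[Z]\,\Theta^\psi_{s_{\lambda'}} .$$
We omit the superscript when $\psi=1-y$. All series are completed with respect to degree in $Z$. The ribbon Schur function is $r_\alpha=\sum_\beta(-1)^{\ell(\alpha)-\ell(\beta)}h_\beta$, summed over the coarsenings $\beta$ of $\alpha$.

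**Theorem B.** *Put $c=x\psi(y)$, $g=\sum_{n\ge1}h_n[Z]c^{n-1}$ and $Y=(1+gc)y$. Let $\theta$ be the algebra substitution*
$$\theta(y)=Y,\qquad \theta(x)=x\Big(1+\sum_{i,j\ge0}\psi_{i+j+1}Y^ig\,xy^{j+1}\Big)^{-1}.$$
*Then for every $w\in\mathcal A$,*
$$\Theta^\psi[Z]\,N(w)=N(\theta w)\,\Theta^\psi[Z]. \tag{3}$$
*For $\psi=1-y$ we have*
$$\theta(x)=x+xU,\qquad\theta(xy)=xy+xU,\qquad U=\sum_{\alpha\ne\varnothing}r_\alpha[Z]\,w_\alpha , \tag{4}$$
*where $\alpha$ runs over compositions.*

Pairing (3) with $(\omega f)[Z]$ gives a finite formula that commutes any $\Theta^\psi_f$ past any $D_\gamma$ or $e_m$. For example, for all $k\in\mathbb Z$,
$$\Theta[Z]\,D_k\,\Theta[Z]^{-1}=N\big((x+xU)^{k-1}(xy+xU)\big).$$

The closed form determines how many columns are compatible with Schur positivity.

**Theorem C.** *Let $n\ge1$.*

*(a) If $\lambda$ has at most two columns, then $\Theta_{s_\lambda}\nabla e_n$ is Schur positive. In particular, $\Theta_{e_k}\Theta_{e_m}\nabla e_n$ is Schur positive for all $k,m$.*

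*(b) The polynomial $\langle\Theta_{s_{(3,3,3,2)}}\nabla e_n,\ s_{(n+3,4,4)}\rangle$ has constant term $-1$. The polynomial $\langle\Theta_{e_4}\Theta_{e_4}\Theta_{e_3}\nabla e_n,\ s_{(n+3,4,4)}\rangle$ also has negative constant term.*

Part (a) gives Schur positivity of the function whose monomial expansion is computed in [BGLQZ]. It also gives Schur positivity of $(\Theta_{e_k}\Theta_{e_m}-\Theta_{e_{k+1}}\Theta_{e_{m-1}})\nabla e_n$ for $k\ge m$. Part (b) with $n=1$ shows that the Schur positivity of $\Theta_{e_\lambda}e_1$ at $t=1$ [HT] does not lift to two parameters.

When $Z$ is a single variable and $\psi=1-y$, Theorem B is in substance the rule of [DIIP], and the idea of treating conjugation by Theta as a substitution appears there. To my knowledge, the formulas for arbitrary $Z$, Theorem A beyond one row, and Theorem C beyond one column are new.

### Standard facts used

**(F1)** $D_0=1-M\Delta_1$ [GHT].

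**(F2)** Multiplication by a symmetric function sends $\widetilde H_\nu$ into the span of the $\widetilde H_\mu$ with $\mu\supseteq\nu$. The operator $e_1^\perp$ sends $\widetilde H_\mu$ into the span of the $\widetilde H_\nu$ with $\nu\subset\mu$ and $|\mu/\nu|=1$ [Mac, Ch. VI].

These are the only facts about Macdonald polynomials needed for Theorems A and B. Two further inputs, (F3) and (F4), are stated in the proof of Theorem C.

## 2. Commutators as derivations of $\mathcal A$

The following properties come directly from (2).

**(N1)** If $F$ is homogeneous of degree $d$ and the word $w$ has total $x$-degree less than $-d$, then $N(uyw)F=0$ for all $u\in\mathcal A$.

Indeed, suppose $u$ is a word and the displayed $y$ is the $i$-th one. The factors to the right of the $i$-th $D$ in (2) have total degree $\deg_xw-r_i$. The same count shows that (2) is a finite sum on each $F$.

**(N2)** With $\rho=y-qt\,xyx^{-1}$, we have $N(u\rho w)=N(uy)N(w)$ for all $u,w\in\mathcal A$.

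In $N(uyw)$, the terms with $r_i=0$ sum to $N(uy)N(w)$. Those with $r_i\ge1$ sum to $qt\,N(uxyx^{-1}w)$.

**(N3)** $N(wy)1=N(w)1$, because $D_k1=e_k$.

Define derivations of $\mathcal A$ by
$$\partial_k(x)=0,\quad\partial_k(y)=x^ky\quad(k\in\mathbb Z),\qquad\quad \delta_k(x)=xy^k,\quad\delta_k(y)=0\quad(k\ge1).$$
They all preserve $\mathcal Ay$. Put $P_k=(-1)^{k-1}p_k^*$ for $k\ge1$, and $P_{-1}=e_1^\perp=\partial/\partial p_1$. The definition of $D(z)$ gives $[P_k,D_m]=D_{m+k}$ in both cases. Hence
$$[P_k,N(w)]=N(\partial_kw)\quad\text{for }k\ge1,\ w\in\mathcal A,\quad\text{and for }k=-1,\ w\in\mathcal Ay. \tag{5}$$
Expanding in power sums gives
$$\tau_{z_1}E(z_2)=\kappa(z_2/z_1)E(z_2)\tau_{z_1},\qquad \kappa(s)=\frac{(1-s)(1-qts)}{(1-qs)(1-ts)}=1-\frac{Ms}{(1-qs)(1-ts)}, \tag{6}$$
where $\kappa$ is read as a power series in $s$.

**Proposition 1.** *For all $k\ge1$ and $w\in\mathcal A$, we have $[\Delta_k,N(w)]=N(\delta_kw)$.*

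For $k=1$ and $w\in\mathcal Ay$ this is a known commutator formula for Neguţ elements; see [BHMPS]. Related conjugation formulas appear in [BBD]. We prove all cases.

*Proof.* Put $R_k(w)=[\Delta_k,N(w)]-N(\delta_kw)$. We have
$$\delta_k(x^n)=\sum_{i=1}^nx^iy^kx^{n-i}\quad(n\ge0),\qquad \delta_k(x^n)=-\sum_{i=n+1}^0x^iy^kx^{n-i}\quad(n<0). \tag{7}$$
Since $N$ kills words with negative final exponent, $R_k(x^n)=0$ for $n\le0$.

*Step 1: a reduction.* Suppose that $R_k(x^ny)=0$ for all $n\in\mathbb Z$, and that $R_k(x^n)=0$ for all $n\le m$. We claim that $R_k$ vanishes on every word with final exponent at most $m$.

Since $\delta_k\rho=0$, (N2) gives
$$R_k(u\rho w)=R_k(uy)N(w)+N(uy)R_k(w).$$
For a word $x^nyw$ and any $J\ge1$, we have the telescoping identity
$$x^nyw=\sum_{i=0}^{J-1}(qt)^ix^{n+i}\rho\,x^{-i}w+(qt)^Jx^{n+J}yx^{-J}w .$$
By induction on the number of $y$'s, $R_k$ kills the sum. Since $\delta_k$ preserves $x$-degree, every word in the last term or in its image under $\delta_k$ has the form $u'yw'$ with $\deg_xw'=\deg_xw-J$. By (N1), $R_k$ of the last term kills any given $F$ when $J$ is large. This proves the claim.

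*Step 2: $R_1=0$.* By Step 1 it suffices to treat $w=x^ny$ and $w=x^n$. Let $G=D$ in the first case and $G=E$ in the second, and put $s=z_2/z_1$. By (6), $D(z_1)G(z_2)=\kappa(s)V$, where respectively
$$V=E(z_1)E(z_2)\tau_{z_1}\tau_{z_2}\qquad\text{or}\qquad V=E(z_2)D(z_1).$$
Each homogeneous component of $VF$ is a Laurent polynomial in $z_1,z_2$, so the constant terms below are defined. Summing the geometric series coming from (7), and then using (6), we get
$$\begin{aligned}M\,N(\delta_1w)&=\operatorname{CT}\ (z_2^{-n}-z_1^{-n})\frac{Ms}{1-s}\cdot\frac{\kappa(s)}{1-qts}\,V\\&=\operatorname{CT}\ (z_2^{-n}-z_1^{-n})\big(V-D(z_1)G(z_2)\big).\end{aligned}$$
If $G=D$, then $V$ is symmetric in $z_1,z_2$ and contributes zero, so the result is $-[D_0,D_n]$. If $G=E$, the result is $(e_nD_0-D_n)-(D_0e_n-D_n)=-[D_0,e_n]$. By (F1), $R_1(w)=0$ in both cases.

*Step 3: $R_k(x^ny)=0$ for all $k,n$.* Let $\varepsilon=\pm1$. By (F2), $P_\varepsilon$ adds or removes one cell. If that cell has weight $\chi$, then $\operatorname{ad}\Delta_k$ multiplies the corresponding matrix entry by $\varepsilon\chi^k$. Therefore
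$$[\Delta_k,P_\varepsilon]=\varepsilon^{k-1}(\operatorname{ad}\Delta_1)^kP_\varepsilon. \tag{8}$$
The derivations satisfy the same identity:
$$[\delta_k,\partial_\varepsilon]=\varepsilon^{k-1}(\operatorname{ad}\delta_1)^k\partial_\varepsilon. \tag{9}$$
To prove it, put $\eta_k=\varepsilon[\delta_k,\partial_\varepsilon]$. Then
$$\eta_k(x)=-\varepsilon\sum_{i=0}^{k-1}xy^ix^\varepsilon y^{k-i},\qquad \eta_k(y)=\begin{cases}xy^{k+1}&\varepsilon=1,\\ y^kx^{-1}y&\varepsilon=-1.\end{cases}$$
We need $\varepsilon[\delta_1,\eta_k]=\eta_{k+1}$. On $y$ this is immediate. On $x$, use
$$[\delta_1,\eta_k](x)=\delta_1\eta_k(x)-\eta_k(x)y-x\eta_k(y).$$
Here $\delta_1\eta_k(x)$ equals $\eta_k(x)y-\sum_{i=1}^kxy^ixy^{k+1-i}$ when $\varepsilon=1$, and equals $0$ when $\varepsilon=-1$. In both cases the right side is $\varepsilon\eta_{k+1}(x)$. This proves (9).

Say that an operator $L$ *realizes* a derivation $d$ preserving $\mathcal Ay$ if $[L,N(w)]=N(dw)$ for all $w\in\mathcal Ay$. If $L,L'$ realize $d,d'$, then $[L,L']$ realizes $[d,d']$. By (5), Step 2, (8) and (9), the operator $[P_\varepsilon,\Delta_k]$ realizes $[\partial_\varepsilon,\delta_k]$. For $w\in\mathcal Ay$, the Jacobi identity now gives
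$$[P_\varepsilon,R_k(w)]=N([\partial_\varepsilon,\delta_k]w)+[\Delta_k,N(\partial_\varepsilon w)]-N(\partial_\varepsilon\delta_kw)=R_k(\partial_\varepsilon w).$$
We have $R_k(y)=0$ by (F1), and $\partial_\varepsilon(x^ny)=x^{n+\varepsilon}y$. So $R_k(x^ny)=0$ for every $n\in\mathbb Z$.

*Step 4: $R_k(x^m)=0$ for $m>0$.* Use induction on $m$. Since $R_1=0$, $[\Delta_1,\Delta_k]=0$ and $[\delta_1,\delta_k]=0$, we have
$$[\Delta_1,R_k(x^m)]=R_k(\delta_1(x^m)).$$
The words in $\delta_1(x^m)$ have final exponent less than $m$, so the right side vanishes by Steps 1 and 3. The eigenvalues of $\Delta_1$ on the $\widetilde H_\mu$ are pairwise distinct, so $R_k(x^m)$ is diagonal in that basis. It also raises degree by $m>0$. Hence it is zero.

Step 1 now completes the proof. ∎

## 3. Proofs of Theorems B and A

First let $\psi_0=1$, and treat the other coefficients of $\psi$ as formal power series variables. Write $\log\psi(y)=\sum_ka_ky^k$ and $H(x)=\sum_{n\geq 0} h_n[Z]x^n$. Put
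$$\Delta^\psi=\exp\sum_{k\ge1}a_k\Delta_k,\qquad P[Z]=\exp\sum_{k\ge1}\frac{p_k[Z]}kP_k=\sum_\lambda s_\lambda[Z]\,s_{\lambda'}^* .$$
The eigenvalue of $\Delta^\psi$ on $\widetilde H_\mu$ is $\prod_{\square\in\mu}\psi(\chi_\square)$. Thus $\Theta^\psi[Z]=\Delta^\psi P[Z](\Delta^\psi)^{-1}$.

Exponentiating Proposition 1 and (5) gives
$$\Delta^\psi N(w)=N(\sigma w)\Delta^\psi,\qquad P[Z]N(w)=N(\pi w)P[Z], \tag{10}$$
where the automorphisms $\sigma$ and $\pi$ are
$$\sigma:(x,y)\mapsto(x\psi(y),\,y),\qquad\pi:(x,y)\mapsto(x,\,H(x)y).$$
So (3) holds with $\theta=\sigma\pi\sigma^{-1}$.

This automorphism fixes $c=\sigma(x)$ and sends $y$ to $H(c)y=Y$. Hence $\theta(x)\psi(Y)=x\psi(y)$. Since $Y-y=g\,xy\,\psi(y)$, telescoping gives
$$\psi(Y)=\psi(y)+\sum_{i,j\ge0}\psi_{i+j+1}Y^i(Y-y)y^j=\Big(1+\sum_{i,j\ge0}\psi_{i+j+1}Y^ig\,xy^{j+1}\Big)\psi(y).$$
Cancelling the invertible series $\psi(y)$ gives the stated formula for $\theta(x)$.

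Now let $\psi_0$ be arbitrary, and define $\theta$ by the formulas in Theorem B. In $Z$-degree $n$, both sides of (3) are homogeneous polynomials of degree $n$ in $\psi_0,\psi_1,\dots$. They agree when $\psi_0=1$, so they agree identically. This proves (3).

**From now on $\psi=1-y$ unless stated otherwise.** Put $b=xy$, so that $c=x-b$. Then
$$\theta(x)=x(1-gb)^{-1}=x+xU,\qquad\text{where } U=\sum_{m\ge1}(gb)^m .$$
Expanding $(x-b)^{n-1}b$ gives $c^{n-1}b=\sum_{\alpha\vDash n}(-1)^{\ell(\alpha)-1}w_\alpha$. So the coefficient of $w_\alpha$ in $U$ is $\sum_\beta(-1)^{\ell(\alpha)-\ell(\beta)}h_\beta[Z]=r_\alpha[Z]$. Finally, $\theta(b)=\theta(x)-c=b+xU$. This proves (4) and Theorem B. ∎

Taking $w=b$ in (3) gives
$$\Theta[Z]D_1=\sum_\alpha r_\alpha[Z]\,D_{\alpha^+}\,\Theta[Z],$$
where the empty composition is included. The number $\langle s_{\lambda/\mu},h_\beta\rangle$ counts the $T\in\mathrm{SYT}(\lambda/\mu)$ for which $\alpha(T)$ is a coarsening of $\beta$ [St, Thm. 7.19.7]. By inclusion–exclusion, $\langle s_\lambda,r_\alpha s_\mu\rangle$ counts those with $\alpha(T)=\alpha$. Taking the coefficient of $s_\lambda[Z]$ proves Theorem A. ∎

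## 4. Consequences

**Proposition 2.** *The matrix of $\Theta_{s_\lambda}$ in the basis $\{e_\mu\}$ has entries in $\mathbb N[q,t,(q-1)(1-t)]$. In particular, its entries lie in $\mathbb Z[q,t]$.*

*Proof.* By (6), the coefficients of $\kappa$ lie in this semiring. So the span of the $e_\mu$ over the semiring is preserved by each $D_k$, and hence by $N(w)$ for each word $w$. By (3) and $\Theta[Z]1=1$,
$$\Theta[Z]e_\mu=N\big((x+xU)^{\mu_1}\big)N\big((x+xU)^{\mu_2}\big)\cdots1 .$$
Products of ribbon Schur functions are Schur positive, so we may take the coefficient of $s_{\lambda'}[Z]$. ∎

We record three sets of identities for later use.

**A second form of $\theta(b)$.** Put $\bar g=\sum_{n\ge1}(-1)^{n-1}e_n[Z]c^{n-1}$, so that $(1-\bar gc)g=\bar g$. Multiplying $U=gb(1+U)$ on the left by $1-\bar gc$ and rearranging gives $U=\bar g(b+xU)$. Therefore
$$U=\bar g\,\theta(b)=\theta(\bar gb),\qquad\theta(b)=(1-x\bar g)^{-1}b. \tag{11}$$

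**Words for $\nabla e_n$ and $\Pi e_n$.** Let $n\ge1$. Apply (10) with $\psi=1-vy$, and then (N3):
$$\Delta^{1-vy}e_n=N\big((x-vb)^n\big)1=(1-v)\,N\big((x-vb)^{n-1}b\big)1 .$$
Taking the coefficient of $v^n$, or dividing by $1-v$ and setting $v=1$, gives
$$\nabla e_n=N(b^n)1,\qquad\Pi e_n=N(c^{n-1}b)1. \tag{12}$$

**The raising operator formula** (cf. [BHMPS]). In variables $u_1,\dots,u_l$, let
$$\Omega_l=\frac{\prod_{i+1<j}(1-qt\,u_i/u_j)}{\prod_{i<j}(1-q\,u_i/u_j)(1-t\,u_i/u_j)},$$
expanded as a power series in $q,t$. Let $\mathcal J$ be the linear map $u^\beta\mapsto s_\beta:=\det(h_{\beta_i-i+j})$. By (6),
$$D(z_1)\cdots D(z_l)1=\prod_{i<j}\kappa(z_j/z_i)\prod_iE(z_i).$$
Setting $u_i=1/z_i$, we find that $D_\gamma1$ is the constant term of $u^\gamma\,\Omega_l\prod_{i<j}(1-u_i/u_j)\prod_iE(1/u_i)$. Expanding the Vandermonde product gives
$$\omega D_\gamma1=\mathcal J(u^\gamma\Omega_l). \tag{13}$$

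In positive degree, let $\Xi f=M\Delta_1\Pi f^*$. Iraci and Romero [IR] studied this operator at $t=1$. The following formula holds for general $q,t$.

**Proposition 3.** *For $\lambda\ne\varnothing$, we have $\ \Xi s_{\lambda'}=\sum_{T\in\mathrm{SYT}(\lambda)}D_{\alpha(T)}1$.*

*Proof.* By (11), (3) and (12),
$$N(U)1=\Theta[Z]N(\bar gb)1=\Pi P[Z]\sum_{n\ge1}(-1)^{n-1}e_n[Z]\,e_n .$$
By (10),
$$D_0P[Z]1=P[Z]N(H(x)^{-1}y)1=P[Z]\sum_{n\ge0}(-1)^ne_n[Z]\,e_n .$$
Hence $N(U)1=\Pi(1-D_0)P[Z]1=M\Delta_1\Pi P[Z]1$. Take the coefficient of $s_\lambda[Z]$. ∎

## 5. Proof of Theorem C(a)

Take $Z=\xi_1+\xi_2$. Then $\bar g=\xi_1+\xi_2-\xi_1\xi_2c$, and so
$$1-x\bar g=H(x)^{-1}-\xi_1\xi_2\,x^2y .$$
By (11),
$$\theta(b)=\sum_{j\ge0}(\xi_1\xi_2)^j\big(H(x)x^2y\big)^jH(x)xy .$$
Thus $\theta(b)^n$ is the sum over $j$, with weight $(\xi_1\xi_2)^j$, of all products of $j$ blocks $H(x)x^2y$ and $n$ blocks $H(x)xy$ that end with a block of the second kind. Write $l=n+j$. By (12), (3) and (13),
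$$\omega\,\Theta[Z]\nabla e_n=\sum_{j\ge0}(\xi_1\xi_2)^j\,\mathcal J\Big(\prod_{i=1}^l\big(u_iH(u_i)\big)\cdot e_j(u_1,\dots,u_{l-1})\,\Omega_l\Big).$$
The Cauchy identity gives $\prod_iH(u_i)=\sum_\nu s_\nu(\xi_1,\xi_2)s_\nu(u)$. Let $\lambda'=(k,m)$ with $k\ge m\ge0$. Taking the coefficient of $s_{(k,m)}(\xi_1,\xi_2)$, we obtain
$$\omega\,\Theta_{s_\lambda}\nabla e_n=\sum_{j=0}^m\mathcal J\Big(s_{(k-j,m-j)}(u_1,\dots,u_l)\ u_1\cdots u_l\ e_j(u_1,\dots,u_{l-1})\,\Omega_l\Big). \tag{14}$$
We show that each summand is Schur positive.

Let
$$\mathcal W(\phi)=\sum_{w\in S_l}w\Big(\phi\Big/\prod_{i<j}(1-u_j/u_i)\Big)$$
be Weyl symmetrization. It is linear over symmetric Laurent polynomials. We have $\mathcal J=\mathrm{pol}\circ\mathcal W$, where $\mathrm{pol}$ sends the irreducible $GL_l$ character of highest weight $\nu$ to $s_\nu$ if $\nu_l\ge0$, and to $0$ otherwise. Call a series *positive* if each coefficient of $q^at^d$ is a nonnegative integer combination of irreducible characters. We use the following known result.

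**(F3)** *For $0\le j<l$, the series $\mathcal W\big(e_j(u_2^{-1},\dots,u_l^{-1})\,\Omega_l\big)$ is positive.*

This comes from the series form of the extended Delta theorem [BHMPS, Thm. 6.3.6], taken with $N=m$ in their notation. After Hall–Littlewood symmetrization, that theorem writes $u_1\cdots u_l$ times this series as a sum of LLT series weighted by monomials in $q,t$, with finitely many terms in each $t$-degree. LLT series have nonnegative coefficients by [GH]. Alternatively, multiplying by a power of $u_1\cdots u_l$ moves any given coefficient into the polynomial part of another such series. That part is, up to normalization, the LLT polynomial of a tuple of rows [BHMPS, Prop. 6.2.2], which is Schur positive by [HHLRU, Prop. 5.3.1].

The substitution $u_i\mapsto u_{l+1-i}^{-1}$ fixes $\Omega_l$, commutes with $\mathcal W$, and sends each irreducible character to its dual. So (F3) implies that $\mathcal W\big(e_j(u_1,\dots,u_{l-1})\Omega_l\big)$ is positive.

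The remaining factor $s_{(k-j,m-j)}(u)\,u_1\cdots u_l$ in (14) is the character of a $GL_l$-module. Multiplying by it preserves positivity, and applying $\mathrm{pol}$ then gives nonnegative Schur coefficients. Hence $\Theta_{s_\lambda}\nabla e_n$ is Schur positive.

Finally, $\Theta_{e_k}\Theta_{e_m}=\Theta_{e_ke_m}$, and $e_ke_m$ is a sum of Schur functions with at most two columns. ∎

## 6. Proof of Theorem C(b)

We compute all Theta operators at $q=t=0$. The input is a theorem of Egge, Loehr and Warrington [ELW], in the form given by Garsia and Remmel; see also [Ge].

**(F4)** *For every partition $\lambda$, $\ \sum_{T\in\mathrm{SYT}(\lambda)}s_{\alpha(T)}=s_\lambda$, where $s_\alpha$ is the Jacobi–Trudi determinant.*

In positive degree, define a linear operator $S$ by $Ss_\nu=s_{(0,\nu)}$. If $\nu$ has Durfee square of side $d$, then $d$ row exchanges in the determinant give
$$Ss_\nu=\begin{cases}(-1)^d\,s_{(\nu_1-1,\dots,\nu_d-1,\,d,\,\nu_{d+1},\dots)}&\text{if }\nu_d>d,\\0&\text{if }\nu_d=d.\end{cases} \tag{15}$$
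The new partition has the same Durfee square. Each of its first $d$ rows is shorter by one, and each of its first $d$ columns is longer by one. In particular, $S$ is nilpotent in each degree.

**Proposition 4.** *Let $f$ have integer Schur coefficients. In positive degree,*
$$\omega\,\Theta_f\,\omega\,\big|_{q=t=0}=(1-S)^{-1}\,(\omega f)\,(1-S).$$

*Proof.* At $q=t=0$ we have $D_\gamma=D_{\gamma_1}\cdots D_{\gamma_l}$, and (13) gives $\omega D_\gamma1=s_\gamma$. Hence $\omega D_0\omega$ specializes to $S$. By (F1), $\omega\Delta_1\omega$ specializes to $1-S$.

By Proposition 3, the Schur matrix of $\Xi$ has polynomial entries. By (F4), it specializes to the identity. So $\Xi^{-1}$ is regular at $q=t=0$ and also specializes to the identity.

The definitions give $\Delta_1\Theta_f=\Xi\,f\,\Xi^{-1}\Delta_1$ in positive degree. The operator $\Theta_f$ is regular at $q=t=0$ by Proposition 2. Specializing this identity proves the claim. ∎

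By (12) and (13), $\omega\nabla e_n$ specializes to $s_{(1^n)}=e_n$, which $S$ kills. Therefore
$$\omega\,\Theta_f\nabla e_n\big|_{q=t=0}=\sum_{j\ge0}S^j\big((\omega f)\,e_n\big).$$

Let $\nu=(3,3,3,3,1^{n-1})$, whose conjugate is $(n+3,4,4)$. Its Durfee square has side $3$. By (15), the only partition that $S$ sends to $\nu$ is $\hat\nu=(4,4,4,1^{n-1})$, and $Ss_{\hat\nu}=-s_\nu$. No partition is sent to $\hat\nu$, because its third column has length $3$. Hence
$$\langle\Theta_f\nabla e_n,\ s_{(n+3,4,4)}\rangle\big|_{q=t=0}=\langle(\omega f)e_n,\ s_\nu\rangle-\langle(\omega f)e_n,\ s_{\hat\nu}\rangle .$$

For $f=s_{(3,3,3,2)}$ we have $\omega f=s_{(4,4,3)}$. The first term is $0$, because $\nu_1=3$. The second is $1$ by the Pieri rule, because $\hat\nu/(4,4,3)$ is a vertical strip of size $n$. So the constant term is $-1$.

For $f=e_4e_4e_3$ we have $\omega f=h_4h_4h_3$. The first term is again $0$. The second is at least $1$, because $h_4h_4h_3-s_{(4,4,3)}$ is Schur positive. ∎

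**A direct check for $n=1$.** Theorem A and (13) give
$$\omega\,\Theta_{s_{(3,3,3,2)}}e_1\big|_{q=t=0}=\sum_{T\in\mathrm{SYT}(4,4,3)}s_{\alpha(T)^+}.$$
All parts of $\alpha(T)$ are at most $4$. The compositions with this property and with $s_{\alpha^+}=\pm s_{(3,3,3,3)}$ are the following.

| $\alpha$ | 2333 | 2324 | 2243 | 2144 | 1433 | 1424 |
|---|---|---|---|---|---|---|
| sign | $+$ | $-$ | $-$ | $+$ | $-$ | $+$ |
| number of tableaux | 3 | 2 | 1 | 0 | 2 | 1 |

The signed total is $-1$, as claimed.

Theorem C gives the best possible bound on the number of columns. It does not classify the individual wider shapes, such as hooks, for which positivity may still hold.
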